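\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\tM}{\widetilde{M}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}
\title{The Hodge diamond of nontaut transverse K\"ahler foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the basic Dolbeault cohomology of transverse K\"ahler foliations that need not be taut. Automorphic mean curvature turns out to force tautness, and hence the full Hodge diamond. We then prove a Hodge decomposition with no hypothesis on the mean curvature. If the foliation is transversely Kobayashi hyperbolic, for instance if its K\"ahler form is exact, then the basic Fr\"olicher spectral sequence degenerates at $E_1$, and the basic Hodge numbers are a sum of ordinary Hodge diamonds translated in the antiholomorphic direction.
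\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a foliation of codimension $2n$ on a closed connected manifold $M$. It is transversely K\"ahler if its local leaf spaces are K\"ahler manifolds, glued by holomorphic isometries. The forms that come locally from these leaf spaces are called basic. They define de Rham and Dolbeault groups $H_B^j(\F)$ and $H_B^{r,s}(\F)$, of finite dimensions $h_B^j$ and $h_B^{r,s}$. The basic part $\kappa_B$ of the mean curvature form is closed, and its class vanishes exactly when $\F$ is taut \cite{Al}. For taut foliations the numbers $h_B^{r,s}$ form a Hodge diamond \cite{EK}. Without tautness they need not: Carri\`ere's flow has $h_B^{0,1}=1$ and $h_B^{1,0}=0$.

This paper asks what remains of Hodge theory in the nontaut case. Jung and Richardson \cite[Theorem 8.1]{JR} assume that the mean curvature is automorphic, meaning that the flow of $\kappa_B^\#$ preserves the transverse complex structure. They deduce that the basic harmonic forms decompose by type and that the odd basic Betti numbers are even. They obtain the full diamond when, in addition, a certain class $[\partial_B\kappa_B^{0,1}]$ vanishes. We improve this in two ways.

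\begin{enumerate}
\item The additional condition is automatic, because automorphic mean curvature implies tautness (Theorem \ref{auto}). So their hypothesis gives the full diamond, but no nontaut foliation satisfies it.
\item A Hodge decomposition does hold, for taut and nontaut foliations alike, when $\F$ is transversely Kobayashi hyperbolic (Theorem \ref{main}). This class contains every foliation whose transverse K\"ahler form $\omega$ is exact, has negative holomorphic sectional curvature, or is modeled on a bounded domain.
\end{enumerate}

The second result is the main one. It says that
\begin{equation}\label{decomp}
h_B^j=\sum_{r+s=j}h_B^{r,s},\qquad h_B^{r,s}=\sum_{a\ge0}h_a^{r,s-a},
\end{equation}
where each array $(h_a^{p,q})_{0\le p,q\le m}$ has the Hodge symmetry, the Serre symmetry and the Lefschetz inequalities of a K\"ahler manifold of dimension $m$. Here $m$ is the largest integer with $[\omega]^m\neq0$. The foliation is taut if and only if $h_B^{0,1}=h_B^{1,0}$. When $\omega$ is exact, the whole cohomology lies on one edge: $H_B^{r,s}(\F)=0$ for $r>0$, and $H_B^{0,s}(\F)\cong H_B^s(\F)$. We do not know whether the first equality in \eqref{decomp} holds for all transverse K\"ahler foliations.

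Section \ref{secMolino} collects known facts about the mean curvature and the Molino sheaf, and Section \ref{secAuto} treats automorphic mean curvature. In Section \ref{secSplit} we introduce split foliations, whose transverse model is the product of a K\"ahler manifold and a Riemannian one; our induction runs through this class. In Section \ref{secFlow}, an abelian ideal of the Molino algebra produces a convex cone and a flow that contracts certain directions along the leaf closures. In Section \ref{secReduce} we add those directions to the foliation, which lowers the dimension of the K\"ahler factor and leaves the cohomology unchanged. Section \ref{secDiamond} proves the main theorem, and Section \ref{secExamples} gives examples.

Apart from \cite{JR}, the closest work on nontaut foliations concerns the twisted differential $d-\frac12\kappa_B\wedge$. Its cohomology satisfies the usual K\"ahler theorems \cite{Ju}, but it differs from basic cohomology. The $\partial\bar\partial$-lemma is asserted without tautness in \cite[Section 6]{RZ}; that assertion is incompatible with \cite[Example 9.1]{JR} and with Theorem \ref{auto}. For \emph{taut} foliations of negative transverse Ricci curvature, Touzet \cite{To} showed that the Molino algebra is semisimple, and Claudon and Touzet \cite{CT} proved a splitting theorem. Several of our methods have classical models. The passage from an abelian ideal to a cone and a contraction is familiar for homogeneous K\"ahler manifolds \cite{DN} and for divisible convex domains \cite{Ve}. Rescaling toward the boundary is used in \cite{Fr}. The vanishing theorem for exact $\omega$ is a counterpart of Koszul's vanishing theorem for Hessian manifolds \cite{Ko}.

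\section{The mean curvature and the Molino sheaf\label{secMolino}}

Let $\F$ be a Riemannian foliation on $M$, with normal bundle $Q$, transverse metric $g$, transverse Levi-Civita connection $\nabla$, and a compatible bundle-like metric. Let $\tM$ be the universal cover and $\Gamma$ its deck group, and fix a compact set $K$ with $\Gamma K=\tM$. The letters $c,C$ denote positive constants, and $f\asymp f'$ means $cf\le f'\le Cf$. Cohomology has complex coefficients.

Differentials of maps, lengths and Lipschitz constants are always transverse, that is, computed in $Q$. The flow $\exp(tX)$ of a transverse field $X$ is the flow of its lift orthogonal to the leaves. Holonomy along any leafwise path is defined on a transverse ball of a fixed radius. Consequently a Lipschitz map into $M$ induces a map into a single local quotient, on balls whose radius depends only on the Lipschitz constant.

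\begin{proposition}\label{kappa}
(\cite{Al}, \cite{Dom}; see \cite[Proposition 2.2, Corollary 2.7]{JR}) The adjoint of $d$ on basic forms is $\delta_B=\delta_T+\kappa_B^\#\lrcorner$, where $\delta_T$ is the codifferential of the local quotients. Every real basic representative of $[\kappa_B]$ is the mean curvature form of a bundle-like metric inducing $g$.
\end{proposition}

In particular, $\int_M(\div X-\kappa_B(X))=0$ for every transverse field $X$ on $M$, where $\div$ is the divergence on the local quotients.

\begin{proposition}\label{elliptic}
(\cite{EK}) A transversally elliptic complex of basic sections of Hermitian foliated bundles has finite-dimensional cohomology. Each class has a unique harmonic representative, and the exact sections form a closed subspace in the $C^\infty$ topology.
\end{proposition}

The global sections of Molino's commuting sheaf on $\tM$ form a finite-dimensional, $\Gamma$-invariant Lie algebra $\fg$ of transverse Killing fields. These fields preserve every holonomy-invariant tensor on $M$ \cite{Mo}. For $x\in\tM$ define a norm on $\fg$ by
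\[
\|\xi\|_x^2=|\xi(x)|^2+|\nabla\xi(x)|^2 .
\]
The second covariant derivative of a Killing field is given by the curvature. Hence, along a curve with transverse velocity $X$,
\begin{equation}\label{killing}
\Big|\frac{d}{dt}|\nabla\xi|\Big|\le C|X||\xi|,\qquad
\Big|\frac{d}{dt}\log\|\xi\|\Big|\le C|X| .
\end{equation}

\begin{proposition}\label{det}
(\cite{Al2}; see also \cite{No}) If $\xi_1,\dots,\xi_l$ is a basis of $\fg$, then $\kappa_B$ is basic cohomologous to $d\phi$, where $\phi=\log\|\xi_1\wedge\dots\wedge\xi_l\|$.
\end{proposition}

\begin{proof}
We recall the argument in order to fix the sign. On the transverse frame bundle, the lifts of the $\xi_i$ are pointwise independent, and modulo the leaves they span the fibers of the basic fibration. Contracting the transverse volume with $e^{-\phi}\xi_1\wedge\dots\wedge\xi_l$ gives a positive density on the base of this fibration. For this density, a transverse field $X$ on $M$ has divergence $\div X-X\phi$. For the push-forward of the Riemannian volume, it has divergence $\div X-\kappa_B(X)$. The ratio of the two densities is a positive basic function, and the claim follows.
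\end{proof}

\section{Automorphic mean curvature\label{secAuto}}

\begin{theorem}\label{auto}
For a transverse K\"ahler foliation on a closed connected manifold, the following are equivalent.
\begin{enumerate}
\item The foliation is taut.
\item Some compatible bundle-like metric has automorphic mean curvature.
\item The class $[\kappa_B]$ is represented by the sum of a closed basic $(1,0)$-form and a closed basic $(0,1)$-form.
\item Every closed, $\partial_B$-exact basic form of pure type is $\partial_B\bar\partial_B$-exact.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, we may take $\kappa=0$. This gives (2), and (4) follows from \cite{EK} or \cite[Lemma 7.3]{JR}.

Assume (2). The basic Laplacian then preserves types \cite[Corollary 6.6]{JR}. So both components of the harmonic representative of $[\kappa_B]$ are harmonic, hence closed. This gives (3).

Assume (4). Then $\partial_B\kappa_B^{0,1}=\partial_B\bar\partial_Bf$ for some basic function $f$. Both components of $\kappa_B-df$ are closed, which gives (3).

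Assume (3). Since $[\kappa_B]$ is real, it is represented by the real part $\alpha$ of a closed $(1,0)$-form. Locally $\alpha$ is the differential of a pluriharmonic function, so $\delta_T\alpha=0$. Choose the bundle-like metric with $\kappa=\alpha$. Then $0=\int_M\delta_B\kappa=\int_M|\kappa|^2$, so (1) holds.
\end{proof}

Thus the conclusions in part (4) of \cite[Theorem 8.1]{JR} always hold under the hypothesis of that theorem, and the case in its part (5) never occurs.

\section{Split foliations and hyperbolicity\label{secSplit}}

We call a Riemannian foliation \emph{split} if its local quotients are Riemannian products $Z\times W$ with $Z$ K\"ahler, and each holonomy map is the product of a holomorphic isometry of $Z$ and an isometry of $W$. We write $Q=Q_Z\oplus Q_W$, and $J$ and $\omega$ for the complex structure and K\"ahler form of $Z$. A transverse K\"ahler foliation is split, with $W$ a point.

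Let $F^r\subset\Omega_B(\F)$ consist of the basic forms of degree at least $r$ in the holomorphic differentials of $Z$. Put
\[
H_B^{r,s}(\F)=H^{r+s}(F^r/F^{r+1}).
\]
The differential of this complex is $\bar\partial_Z+d_W$, so the complex is transversally elliptic. When $W$ is a point we recover basic Dolbeault cohomology.

A basic form $\beta$ is \emph{$Z$-null} if there are basic forms $\beta_i$ such that $(d\beta_i-\beta)|_{Q_Z}\to0$ in $C^\infty$. Exact forms are $Z$-null, and so is the product of a $Z$-null form with a closed form.

Each $\xi\in\fg$ preserves the splitting, so locally it is the sum of a holomorphic Killing field on $Z$ and a Killing field on $W$. Let $\fk\subset\fg$ be the $\Gamma$-invariant ideal of fields whose $W$-component is zero.

\begin{proposition}\label{hodge}
Let $\F$ be split, let $m=\dim_{\mathbb C}Z$, and suppose that $\fk$ is semisimple (possibly zero). There are spaces $\mathcal H_a^{p,q}$ of closed basic forms, of type $(p,q)$ on $Z$ and degree $a$ on $W$, such that
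\[
H_B^j(\F)\cong\bigoplus_{a+p+q=j}\mathcal H_a^{p,q},\qquad
H_B^{r,s}(\F)\cong\bigoplus_a\mathcal H_a^{r,s-a}.
\]
Moreover $\overline{\mathcal H_a^{p,q}}=\mathcal H_a^{q,p}$, and for $p+q\le m$, multiplication by $\omega^{m-p-q}$ is an isomorphism $\mathcal H_a^{p,q}\to\mathcal H_a^{m-q,m-p}$. The form $\omega^m$ is not $Z$-null.
\end{proposition}

\begin{proof}
The Killing form gives a $\Gamma$-invariant volume density on $\fk$. The $1$-jet of the $W$-component gives an equivariant family of norms on $\fg/\fk$, which locally depends only on $W$. Together they define an equivariant norm on the top exterior power of $\fg$. Its ratio to the norm in Proposition \ref{det} is a basic function on $M$. By Propositions \ref{det} and \ref{kappa}, we may therefore assume that $\kappa$ is basic and is locally a form on $W$.

The adjoints of $\partial_Z$ and $\bar\partial_Z$ are now the usual operators on $Z$, and the adjoint of $d_W$ is an operator on $W$ alone. By the K\"ahler identities on $Z$, the Laplacians of $d$ and of $\bar\partial_Z+d_W$ are
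\[
\Delta_Z+\Delta_W\quad\text{and}\quad\tfrac12\Delta_Z+\Delta_W .
\]
Both summands are nonnegative, so both Laplacians have kernel $\ker\Delta_Z\cap\ker\Delta_W$. This space is preserved by the three gradings, by conjugation, and by $\omega\wedge$ and its adjoint. The isomorphisms follow from Proposition \ref{elliptic} and the pointwise Lefschetz theorem.

Finally, if $\beta$ has degree $2m-1$, then $d\beta|_{Q_Z}=(\div X)\,\omega^m$ for a transverse field $X$ tangent to $Z$. Since $\int_M\div X=\int_M\kappa(X)=0$, such forms cannot converge to $\omega^m$.
\end{proof}

A smooth map $\gamma$ from a plane domain to $M$ or $\tM$ is a \emph{holomorphic curve} if the $Q_Z$-component $d_Z\gamma$ of its differential is complex linear. We say that $\F$ is \emph{transversely Kobayashi hyperbolic}, or simply \emph{hyperbolic}, if
\begin{equation}\label{hyp}
|d_Z\gamma(0)|\le C\quad\text{for all holomorphic curves }\gamma:\mathbb D\to M ,
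\end{equation}
where $\mathbb D$ is the unit disc.

\begin{proposition}\label{criteria}
A transverse K\"ahler foliation is hyperbolic in each of the following cases.
\begin{enumerate}
\item The form $\omega$ is exact in basic cohomology.
\item The transverse holomorphic sectional curvature is negative.
\item The local quotients are open subsets of a bounded domain, glued by automorphisms of that domain.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $e=|d_Z\gamma|^2$. Case (1) is Gromov's argument \cite{Gr}. Let $A(\rho)$ be the integral of $e$ over $|z|<\rho$. Stokes' theorem and the Cauchy--Schwarz inequality give $A^2\le C\rho A'$, so $A(\rho)\le C/\log(1/\rho)$. The Bochner formula gives $(\partial_x^2+\partial_y^2)e\ge-Ce^2$. The mean value inequality for small $A(\rho)$ \cite[Section 4.3]{MS} now bounds $e(0)$.

In case (2), apply the Ahlfors--Schwarz lemma to $e\,|dz|^2$. In case (3), develop $\gamma$ into the domain. The Carath\'eodory metric is continuous and invariant, hence comparable to $g$, and \eqref{hyp} is the Schwarz lemma.
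\end{proof}

\section{A contracting flow\label{secFlow}}

In this section and the next, $\F$ is split and hyperbolic, and $\fk$ is not semisimple. The last nonzero term of the derived series of the radical of $\fk$ is abelian and $\Gamma$-invariant. Fix a minimal nonzero $\Gamma$-invariant subspace $\fv$ of it.

For $\xi\in\fv$, the flow of $\xi$ is complete, because it preserves $\|\xi\|$. By \eqref{killing}, the orbit of $J\xi$ through $x$ exists for $|t|\le c/\|\xi\|_x$. On the local quotients, all these flows commute, are holomorphic on $Z$, and are trivial on $W$.

\begin{lemma}\label{complete}
There is a nonzero $\xi\in\fv$ such that $\exp(tJ\xi)$ is defined on all of $\tM$ for every $t>0$, and
\[
\|\xi\|_{\exp(tJ\xi)x}\le C/t\qquad(x\in\tM,\ t>0).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: one orbit.} Take any $\xi\in\fv$ and a nonconstant orbit $x(t)$ of $J\xi$, with maximal interval $I$. The map $s+it\mapsto\exp(s\xi)x(t)$ is a holomorphic curve on $\mathbb R+iI$. By \eqref{hyp}, $I\ne\mathbb R$ and
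\begin{equation}\label{strip}
|\xi(x(t))|\le C/\operatorname{dist}(t,\partial I).
\end{equation}
After changing the sign of $\xi$ and the origin of time, we may assume that $0$ is the left endpoint of $I$. Integrating the first inequality of \eqref{killing} gives $\|\xi\|_{x(t)}\le C/t$ for small $t$. The bound on existence times gives $\|\xi\|_{x(t)}\ge c/t$.

Let $t_i\to0$. The orbit of $J(t_i\xi)$ from $x(t_i)$ is $t\mapsto x(t_i(1+t))$. Along it $\|t_i\xi\|\asymp1/(1+t)$, on time intervals that exhaust $[0,\infty)$. Move $x(t_i)$ into $K$ by deck transformations and pass to a limit. We obtain a new nonzero $\xi\in\fv$ for which the set
\[
S=\{x:\exp(tJ\xi)x\text{ exists for all }t\ge0,\text{ and }\|\xi\|=O(1/t)\text{ along it}\}
\]
is nonempty.

\emph{Step 2: all orbits.} We use a continuity argument of Hartogs type. Let $t_+(x)$ be the forward existence time of $J\xi$ from $x$. Let $\gamma$ be a holomorphic curve defined near $\overline{\mathbb D}$, with $\gamma(0)\in S$.

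Consider a path of length $\ell$ starting at $\gamma(0)$. As long as its image under $\exp(tJ\xi)$ has length at most $1$, \eqref{killing} gives $\|\xi\|\le C/(1+t)$ on that image. So the flow continues, and the length is at most $\ell(1+t)^C$. It follows that $t_+(\gamma(z))\ge c|z|^{-c}$ for $0<|z|\le1$.

Let $\lambda_0$ be the supremum of the numbers $\lambda\ge0$ such that
\begin{equation}\label{hartogs}
t_+(\gamma(z))>\lambda\log(1/|z|)\qquad(0<|z|\le1).
\end{equation}
Then $\lambda_0>0$; suppose that it is finite. Write $z=e^{i(s+it)}$. There are $0<t_0<t_1$ such that \eqref{hartogs} holds with $\lambda=\lambda_0+1$ whenever $t\le t_0$ or $t\ge t_1$. For $\lambda<\lambda_0$, the map
\[
\Phi_\lambda(s+it)=\exp(\lambda s\xi)\exp(\lambda tJ\xi)\,\gamma(e^{i(s+it)})
\]
is a holomorphic curve on the upper half-plane. By \eqref{hyp}, and because the flows are trivial on $W$, its differential is bounded for $t_0\le t\le t_1$, uniformly in $\lambda$. The values of $\|\xi\|$ on $\Phi_\lambda(\mathbb R+it_0)$ are also uniformly bounded. By \eqref{killing}, the same is true on the whole strip. Hence $t_+(\gamma(z))\ge\lambda t+c$ there, with $c$ independent of $\lambda$. So \eqref{hartogs} holds for some $\lambda>\lambda_0$, a contradiction.

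Thus $t_+=\infty$ on $\gamma(\mathbb D)$. Apply \eqref{hyp} to the curves $\exp(tJ\xi)\circ\gamma$. The orbits of $\gamma(0)$ and $\gamma(\frac12)$ remain joined by paths of bounded length, so $\gamma(\frac12)\in S$. Any two sufficiently close points occur as $\gamma(0)$ and $\gamma(\frac12)$, in either order. Therefore $S$ is open and closed, and $S=\tM$.

\emph{Step 3: uniformity.} By \eqref{strip}, $|\xi|\le C/t$ along every forward orbit, with the same $C$. Since $|\nabla\xi|\to0$ along the orbit, integrating \eqref{killing} from $t$ to $\infty$ gives $|\nabla\xi|\le C/t$.
\end{proof}

Let $\C$ be the interior of the set of $\zeta\in\fv$ such that $\exp(tJ\zeta)$ is defined on $\tM$ for all $t\ge0$. That set is a $\Gamma$-invariant convex cone, because the flows commute transversely. It spans $\fv$, by Lemma \ref{complete} and minimality, so $\C\neq\emptyset$. Applying \eqref{hyp} to the images of coordinate discs gives
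\begin{equation}\label{schwarz}
|d\exp(J\zeta)|\le C\qquad\text{uniformly in }\zeta\in\C .
\end{equation}
Let $\C^*\subset\fv^*$ be the interior of the dual cone.

\begin{lemma}\label{moment}
The nonzero elements of $\fv$ vanish nowhere, and $\fv\perp J\fv$. There is a basic $\Gamma$-equivariant submersion $\mu:\tM\to\C^*$ whose components $\mu_\eta$, $\eta\in\fv$, satisfy $d\mu_\eta=-g(J\eta,\cdot)$.
\end{lemma}

\begin{proof}
Choose a basis $\xi_1,\dots,\xi_k$ of $\fv$ among the $\Gamma$-translates of the field in Lemma \ref{complete}. If $\zeta\in\C$, then $\zeta-c\xi_i\in\C$ for small $c$. So $\exp(tJ\zeta)x$ lies on the same leaf as a point of the form $\exp(ctJ\xi_i)x'$. Hence
\begin{equation}\label{decay}
\|\eta\|_{\exp(tJ\zeta)x}=O(1/t)\qquad(\eta\in\fv),
\end{equation}
uniformly in $x$ and locally uniformly in $\zeta\in\C$.

If $\eta(x)=0$, then $\eta$ vanishes along the whole orbit of $x$. By \eqref{killing}, $|\nabla\eta|$ is constant there, so \eqref{decay} forces $\eta=0$. For $\eta,\eta'\in\fv$, the function $\omega(\eta,\eta')$ is constant, since the two fields commute and preserve $\omega$. By \eqref{decay} it is zero.

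The forms $g(J\eta,\cdot)$ are closed, so a submersion $\mu:\tM\to\fv^*$ with the stated differential exists. Along an orbit of $J\zeta$, we have $\frac d{dt}\mu_\eta=-g(\eta,\zeta)=O(t^{-2})$. Thus $\mu(\exp(tJ\zeta)x)$ has a limit. If $x$ or $\zeta$ varies along a path, the point $\exp(tJ\zeta)x$ traces a path of bounded length, by \eqref{schwarz} and \eqref{decay}. On that path $|d\mu|=O(1/t)$. So the limit does not depend on $x$ or $\zeta$.

Normalize this limit to be $0$. Then $\mu$ is equivariant. Also $\mu_\zeta>0$ for $\zeta\in\C$, because $\mu_\zeta$ decreases to $0$ along the orbits of $J\zeta$. The image of $\mu$ is open, so it lies in $\C^*$.
\end{proof}

The cone $\C^*$ contains no line. We give it the Koszul--Vinberg metric, which is invariant under all linear automorphisms of the cone \cite{Vi}. Since $M$ is compact, $\|\eta\|_x$, $|\eta(x)|$ and the dual Koszul--Vinberg norm of $\eta$ at $\mu(x)$ are uniformly comparable.

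Let $E$ be the transverse field tangent to $J\fv$ with $d\mu(E)=-\mu$. It descends to $M$. Its flow $E_\tau$ satisfies $\mu\circ E_\tau=e^{-\tau}\mu$, and therefore
\begin{equation}\label{weight}
\|\eta\|_{E_\tau x}\asymp e^{-\tau}\|\eta\|_x\qquad(\eta\in\fv).
\end{equation}

Choose local holomorphic coordinates $(z,u)$ on $Z$ in which $\fv$ consists of the real translations of $u$. Let $w$ be coordinates on $W$. Then $(z,\Re u,\mu,w)$ are transverse coordinates, and $E=-\sum\mu_i\partial_{\mu_i}$. Coordinate changes on $M$ have the form
\begin{equation}\label{change}
z'=f(z),\quad u'=Au+b(z),\quad\mu'=(A^t)^{-1}\mu,\quad w'=\psi(w),
\end{equation}
with $f$ and $b$ holomorphic, $A$ a real matrix, and $\psi$ an isometry. Hence, between any two charts, $E_\tau$ has the form
\begin{equation}\label{flowform}
(z,\Re u,\mu,w)\mapsto\big(f(z),\ A\Re u+\Re b(z),\ e^{-\tau}(A^t)^{-1}\mu,\ \psi(w)\big).
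\end{equation}

A path $\theta$ in $\fv$ starting at $0$ is \emph{admissible} at $x$ if the integral curve from $x$ of the time-dependent field $J\dot\theta$ exists. Let $G_\theta$ be the differential at $x$ of the resulting flow. For the straight segment to $\zeta$, we write $G_\zeta$. Locally this flow translates $u$ by $i\theta$. So, up to holonomy, $G_\theta$ does not change when $\theta$ is deformed through admissible paths with the same endpoints.

Suppose that $\theta$ is admissible, that it ends at $\theta_1$, and that $\zeta'-\theta(s)\in\C$ for all $s$. The paths that follow $\theta$ up to time $s$ and then go straight to $\zeta'$ are all admissible. Hence
\begin{equation}\label{factor}
G_{\zeta'}=G_{\zeta'-\theta_1}G_\theta .
\end{equation}

\begin{lemma}\label{lipschitz}
The maps $E_\tau$, $\tau\ge0$, are uniformly Lipschitz. On coordinate balls of a fixed radius, their expressions \eqref{flowform} are uniformly bounded in every $C^k$ norm.
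\end{lemma}

\begin{proof}
Let $x\in K$. The orbit $E_sx$, $0\le s\le\tau$, is the integral curve of a path $\eta(s)$ in $\fv$. By \eqref{weight}, $\|\eta(s)\|_x\le Ce^s$. Choose $\zeta_1\in\C$, far from the boundary and independent of $x$ and $\tau$, such that the ball of radius $3C$ about it lies in $\C$. Put $\zeta=e^\tau\zeta_1$ and $\zeta'=\eta(\tau)+\zeta$. Then \eqref{factor} gives
\begin{equation}\label{compare}
G_{\zeta'}=G_\zeta G_\eta .
\end{equation}
By \eqref{weight}, $\|\zeta\|_{E_\tau x}$ is bounded. By \eqref{schwarz}, the orbit of $J\zeta$ from $E_\tau x$ has bounded length in unit time, so $\|\zeta\|$ stays bounded on it. Gronwall's inequality then bounds $G_\zeta^{-1}$ at $E_\tau x$. Together with \eqref{schwarz}, this bounds $G_\eta$.

The difference $dE_\tau-G_\eta$ takes values in $J\fv$, where $d\mu$ is uniformly injective. Also, $d\mu\circ dE_\tau=e^{-\tau}d\mu$ is bounded in the Koszul--Vinberg metric. So $dE_\tau$ is bounded. Cauchy's estimates for $f$ and $b$ give the last assertion.
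\end{proof}

Every $\xi\in\fg$ commutes with $E$, so $\xi(E_\tau x)=dE_\tau\,\xi(x)$. For $\tau\ge0$, Lemma \ref{lipschitz} and \eqref{killing} give
\begin{equation}\label{growth}
\|\xi\|_{E_\tau x}\le C(1+\tau)\|\xi\|_x,\qquad
\|\xi\|_{E_\tau x}\asymp\|\xi\|_{E_\tau x'}\quad(x,x'\in K).
\end{equation}
Let $\fs$ be the space of $\xi\in\fg$ for which $\|\xi\|_{E_\tau x}$ decays exponentially as $\tau\to\infty$. It is independent of $x\in\tM$, hence $\Gamma$-invariant. It contains $\fv$, and it is a subalgebra because $\|[\xi,\xi']\|\le C\|\xi\|\|\xi'\|$.

As in Lemma \ref{moment}, the nonzero elements of $\fs$ vanish nowhere, so we also regard $\fs$ as a subbundle of $Q$. Since $E_\tau$ acts isometrically on $W$ and on $\C^*$, we have $\fs\subset Q_Z\cap\ker d\mu$. In particular $\fs$ preserves $\mu$, and therefore commutes with $\fv$.

\begin{lemma}\label{stable}
The subbundle $\fs+J\fv$ is $J$-invariant. On $Q_Y=Q_Z/(\fs+J\fv)$, the maps $G_\theta$ and their inverses are bounded, uniformly over all admissible paths $\theta$.
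\end{lemma}

\begin{proof}
Let $j_\tau$ be the Jacobian of $dE_\tau$ on $Q/\fs$. We first show that $j_\tau\ge c$ for all $\tau\ge0$.

For a $\Gamma$-invariant subquotient $\mathfrak e$ of $\fg$, let $j_\tau^{\mathfrak e}(x)$ be the factor by which volumes in $\mathfrak e$ change when $\|\cdot\|_x$ is replaced by $\|\cdot\|_{E_\tau x}$. This is a multiplicative cocycle on $M$. By \eqref{growth}, its logarithm has oscillation bounded independently of $\tau\ge0$.

Take an ergodic invariant probability measure for $E_\tau$. By \eqref{growth}, the Lyapunov exponents of $\fg$ are nonpositive, and $\fs$ accounts for all the negative ones. By Oseledets' theorem, $\log j_\tau^{\fg/\fs}$ has mean zero. Hence $j_\tau^{\fg/\fs}\asymp1$.

Now put
\[
\mathcal J_\tau=\exp\int_0^\tau\big(\div E-\kappa_B(E)\big)\circ E_s\,ds .
\]
Its derivative in $\tau$ is $\div(\mathcal J_\tau E)-\kappa_B(\mathcal J_\tau E)$, so $\int_M\mathcal J_\tau=\operatorname{vol}M$. By Proposition \ref{det},
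\[
\mathcal J_\tau\asymp j_\tau\,j_\tau^{\fs}/j_\tau^{\fg}\asymp j_\tau .
\]
Thus, for each $\tau\ge0$, we have $j_\tau\ge c$ at some point of $M$.

On the other hand, $j_\tau\le C$ everywhere. On the coordinate balls of Lemma \ref{lipschitz},
\[
j_\tau\asymp|\det f'(z)|^2/j_\tau^{\fs/\fv}.
\]
So on each ball, $-\log j_\tau$ differs from a harmonic function of $z$ by a uniformly bounded function. Harnack's inequality along a chain of such balls gives $j_\tau\ge c$ everywhere.

It follows that $dE_\tau$ has uniformly bounded inverse on $Q/\fs$. Consider its action on $Q_Z/(\fv+J\fv)$, which is complex linear by \eqref{flowform}. The vectors that tend to zero are exactly those in the image of $\fs$. So $\fs+J\fv$ is $J$-invariant.

Finally, let $\theta$ be admissible at $x\in K$, and use the notation of Lemma \ref{lipschitz}. On $Q_Y$ we have $G_\eta=dE_\tau$, so \eqref{compare} bounds $G_{\zeta'}$ from below. For large $\tau$, we have $\zeta'-\theta(s)\in\C$ for all $s$. Then \eqref{factor} and \eqref{schwarz} bound $G_\theta$ from below on $Q_Y$. Reversing the path gives the upper bound.
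\end{proof}

\section{Reduction of the basic complex\label{secReduce}}

By Lemma \ref{stable}, $\fs+J\fv$ is a complex subbundle spanned by a Lie algebra of holomorphic vector fields. It therefore defines a holomorphic foliation of $Z$. Let $Y$ denote its local quotient, with coordinates $y$.

Let $\F'$ be the foliation of $M$ obtained by adding the directions $\fs$ to $\F$. It is Riemannian, because $\fs$ consists of Killing fields. Since $(\fs+J\fv)\cap\ker d\mu=\fs$, it has transverse coordinates $(y,\mu,w)$.

\begin{theorem}\label{reduction}
There is a holonomy-invariant K\"ahler form $\omega_Y$ on $Y$ that makes $\F'$ a split foliation, with K\"ahler factor $Y$ and Riemannian factor $\C^*\times W$. Moreover:
\begin{enumerate}
\item The inclusion $\Omega_B(\F')\subset\Omega_B(\F)$ preserves the filtrations and induces isomorphisms on all $H_B^j$ and $H_B^{r,s}$.
\item If $\omega^j$ is $Z$-null, then $\omega_Y^j$ is $Y$-null.
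\item The split foliation $\F'$ is hyperbolic.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: a retraction.} Basic forms are $\fv$-invariant. Write them in the closed coframe
\[
dz,\ du,\ d\bar z,\ d\mu,\ dw,
\]
with coefficients depending on $(z,\mu,w)$. Let $r$ be the degree in $dz$ and $du$. By \eqref{change}, this grading is globally defined, and it splits the filtration $F$. We have $d=\partial_z+D$, where $D=\bar\partial_z+d_\mu+d_w$ preserves $r$. The cohomology of $D$ is $H_B^{*,*}(\F)$. Its restriction to $\Omega_B(\F')$ is $\bar\partial_y+d_\mu+d_w$.

Let $T_\tau$ be the one-parameter group of algebra automorphisms of $\Omega_B(\F)$ given by the substitution $\mu\mapsto e^{-\tau}\mu$, with $z$, $w$ and $du$ fixed. Between two charts, it is given by the substitutions for $z,\mu,w$ in \eqref{flowform}, together with $du'\mapsto A\,du+db$.

Let $\iota$ be contraction with the complex field $E+iJE$. It sends $d\mu$ to $-\mu$ and kills the rest of the coframe. The generator of $T_\tau$ is
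\[
d\iota+\iota d=D\iota+\iota D .
\]
So $T_\tau$ is homotopic to the identity for both $d$ and $D$. Both $T_\tau$ and $\iota$ preserve $r$ and the subspace $\Omega_B(\F')$.

By Lemma \ref{lipschitz}, the operators $T_\tau$, $\tau\ge0$, are equicontinuous in the $C^\infty$ topology. By the Arzel\`a--Ascoli theorem and a diagonal argument, there are $\tau_i\to\infty$ such that
\[
\Pi\beta=\lim_i\frac1{\tau_i}\int_0^{\tau_i}T_\tau\beta\,d\tau
\]
exists in $C^\infty$ for every basic $\beta$. The operator $\Pi$ is continuous, commutes with $d$ and $D$, and satisfies $T_\tau\Pi=\Pi$.

A field $\xi\in\fs$ commutes with $\fv$ and preserves $\mu$, so its components in our coframe depend only on $z$. Thus contraction with $\xi$ commutes with $T_\tau$, and
\[
|\xi\lrcorner T_\tau\beta|(x)\le C\,|\xi(E_\tau x)|\sup|\beta|\longrightarrow0 .
\]
Basic forms are also $\fs$-invariant. Therefore $\Pi$ takes values in $\Omega_B(\F')$.

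\emph{Step 2: the K\"ahler form.} Put $\alpha=\Pi\omega$, a closed $\F'$-basic form that does not involve $w$. On a level set of $\mu$, the form $\omega$ is a positive $(1,1)$-form in $z$ alone, namely the K\"ahler quotient by $\fv$. On that level set, $T_\tau\omega$ is the pullback of such a form by the holomorphic map $f$ in \eqref{flowform}. By Lemma \ref{stable}, the restriction $\sigma$ of $\alpha$ to the slices $Y\times\{\mu\}$ is therefore a family of K\"ahler forms. We remove its dependence on $\mu$ by averaging.

Every path in $\C^*$ starting at $\mu(x)$ lifts to a path from $x$ tangent to $J\fv$, with comparable speed. Transport along these lifts continues $\sigma$ to a family $(\sigma_\mu)_{\mu\in\C^*}$ on a fixed small ball in $Y$. By Lemma \ref{stable} and Cauchy's estimates, this family is bounded in $C^\infty$ on that ball, and bounded below. Define
\[
(\mathcal M\sigma)_\mu=\int_{\fv^*}\sigma_{\mu+\lambda}\,\chi(|\lambda|_\mu)\,d\mathrm{vol}_\mu(\lambda).
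\]
The norm and volume are those of the Koszul--Vinberg metric at $\mu$. The function $\chi\ge0$ is smooth, has small support, is a positive constant near $0$, and is normalized to total mass one.

This operation is natural, so it is defined globally on $M$. The iterates $\mathcal M^i\sigma$ are bounded in $C^\infty$, their $\mu$-derivatives being controlled by the smooth kernel. A subsequence of their Ces\`aro means converges to a family $\omega_Y$ of K\"ahler forms with $\mathcal M\omega_Y=\omega_Y$.

For nonzero $v\in Q_Y$, let $R(v)$ be the ratio of $|v|^2_{\omega_Y}$ to the supremum of its values under transport to all $\mu\in\C^*$. By equicontinuity, $R$ is continuous. So it attains its minimum on the compact projectivization of $Q_Y$ over $M$, at some $v_0$. The mean value property shows that $R$ is constant on the transports of $v_0$, and the supremum of $R$ there is $1$. Hence $R\equiv1$. Thus $\omega_Y$ is independent of $\mu$, and $\F'$ is split.

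\emph{Step 3: proof of (1) and (2).} By Proposition \ref{elliptic}, the $d$-exact and the $D$-exact forms are closed subspaces, for both foliations. So $\Pi$ induces the identity on the cohomology of $\Omega_B(\F)$ and on that of $\Omega_B(\F')$, for both differentials. This proves (1).

Suppose that $\omega^j$ is $Z$-null. Since $\alpha-\omega$ is exact, $\alpha^j$ is $Z$-null too. We have $T_\tau\alpha^j=\alpha^j$, and $\Pi$ commutes with discarding the terms that contain $dw$. Applying $\Pi$ to the approximating primitives shows that $\alpha^j$ is $Y$-null for $\F'$.

Since $\alpha$ is closed,
\[
\sigma_{\mu+\lambda}-\sigma_\mu=d_Y\int_0^1(\lambda\lrcorner\alpha)|_{Y\times\{\mu+t\lambda\}}\,dt .
\]
Hence $\mathcal M\sigma-\sigma$ is $d_Y$ of an $\F'$-basic form. The same holds for each $\mathcal M^i\sigma-\sigma$, because $\mathcal M$ commutes with $d_Y$. Thus $\omega_Y-\alpha$ is $Y$-null. So is $\omega_Y^j-\alpha^j$, which is its product with a closed form. This proves (2).

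\emph{Step 4: proof of (3).} Let $\gamma:\mathbb D\to\tM$ be a holomorphic curve for $\F'$. We construct a holomorphic curve for $\F$ with the same projection to $Y$.

The foliation with local quotients $Y$ is Riemannian, with transverse form $\omega_Y$. Let $P\subset Q_Z$ be the orthogonal complement of $\fs+J\fv$. Viewed in $T\tM$, it is complementary to the leaves of that foliation. Replace the image under $\gamma$ of each radius by the path from $\gamma(0)$ that is tangent to $P$ and has the same development in $Y$. These paths have finite length, so they exist. Their endpoints define a smooth map $\gamma_1:\mathbb D\to\tM$ with the same local projections to $Y$ as $\gamma$.

For $\xi\in\fs$, the closed form $\xi\lrcorner\omega$ vanishes on $P$. Its primitive is thus constant along the radii of $\gamma_1$, hence on all of $\gamma_1$. By a dimension count, the common kernel of these forms in $Q_Z$ is $P\oplus\fv$. Therefore $d_Z\gamma_1=h+\beta$, where $h$ is complex linear with values in $P$, and $\beta$ is a $\fv$-valued $1$-form.

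Solve $\bar\partial(\eta+i\zeta)=-\beta^{0,1}$ near $\{|z|\le\frac12\}$, with $\eta$ and $\zeta$ taking values in $\fv$. After adding a constant, $\zeta$ takes values in $\C$. Put
\[
\gamma_2(z)=\exp(J\zeta(z))\exp(\eta(z))\,\gamma_1(z).
\]
Then $d_Z\gamma_2$ is the sum of $\beta+d\eta+J\,d\zeta$ and the image of $h$ under a complex linear map. So $\gamma_2$ is a holomorphic curve for $\F$. By \eqref{hyp},
\[
|d_Y\gamma(0)|=|d_Y\gamma_2(0)|\le C|d_Z\gamma_2(0)|\le C'. \qedhere
\]
\end{proof}

\section{The Hodge diamond\label{secDiamond}}

\begin{theorem}\label{main}
(\textbf{Hodge decomposition}) Let $\F$ be a transversely Kobayashi hyperbolic, transverse K\"ahler foliation of codimension $2n$ on a closed connected manifold. Let $m$ be the largest integer such that $[\omega]^m\ne0$ in $H_B^{2m}(\F)$.
\begin{enumerate}
\item The basic Fr\"olicher spectral sequence degenerates at $E_1$. That is, $h_B^j=\sum_{r+s=j}h_B^{r,s}$ for all $j$.
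\item There are integers $h_a^{p,q}\ge0$, zero unless $0\le p,q\le m$ and $0\le a\le n-m$, such that
\[
h_B^{r,s}=\sum_ah_a^{r,s-a},\qquad h_a^{p,q}=h_a^{q,p}=h_a^{m-p,m-q},
\]
and $h_a^{p-1,q-1}\le h_a^{p,q}$ whenever $p+q\le m$.
\item We have $h_B^{0,1}\ge h_B^{1,0}$. Equality holds if and only if $\F$ is taut, and if and only if its Molino algebra is semisimple (possibly zero).
\item There is a split foliation $\F^\circ\supset\F$ whose K\"ahler factor has dimension $m$ and whose Riemannian factor is a product of open convex cones, such that $\Omega_B(\F^\circ)\subset\Omega_B(\F)$ induces isomorphisms on all $H_B^j$ and $H_B^{r,s}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Start with $W$ a point, and apply Theorem \ref{reduction} as long as $\fk$ is not semisimple. Each step raises $\dim W$ by $\dim\fv>0$ and lowers $\dim_{\mathbb C}Z$ by at least that much. The process therefore stops at a split foliation $\F^\circ$ to which Proposition \ref{hodge} applies. If its K\"ahler factor has dimension $m'$, then its Riemannian factor has dimension at most $n-m'$.

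We claim that $m'=m$. If $\omega^{m'}$ were exact, then Theorem \ref{reduction}(2) would contradict the last assertion of Proposition \ref{hodge}. On the other hand, $H_B^{r,s}(\F)=0$ for $r>m'$. So the complex $F^{m'+1}$ is acyclic, and $\omega^{m'+1}$ is exact. This proves the claim and (4). Parts (1) and (2) follow from Proposition \ref{hodge}, with $h_a^{p,q}=\dim\mathcal H_a^{p,q}$.

By (2), $h_B^{0,1}-h_B^{1,0}=h_1^{0,0}\ge0$. If this number is zero, then $H_B^1(\F)$ is represented by $\mathcal H_0^{1,0}\oplus\mathcal H_0^{0,1}$. These are closed forms of types $(1,0)$ and $(0,1)$ for $\F$, so $\F$ is taut by Theorem \ref{auto}. If $\F$ is taut, then $\omega^n$ is not exact. So $m=n$, no reduction step occurs, and $\fg$ is semisimple. If $\fg$ is semisimple, then $\F^\circ=\F$ and $h_1^{0,0}=0$.
\end{proof}

\begin{corollary}\label{exact}
Let $\F$ be a transverse K\"ahler foliation on a closed connected manifold. If its K\"ahler form is exact in basic cohomology, then $H_B^{r,s}(\F)=0$ for all $r>0$. Taking the $(0,s)$-component induces isomorphisms $H_B^s(\F)\cong H_B^{0,s}(\F)$.
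\end{corollary}

\begin{proof}
The foliation is hyperbolic by Proposition \ref{criteria}, and $m=0$. So $F^1$ is acyclic.
\end{proof}

\begin{remark}
In codimension $2$, a transverse K\"ahler foliation is either taut or has $H_B^2(\F)=0$ \cite{Al}. So Theorem \ref{main}(1) holds there with no hypothesis. In higher codimension, we leave open the case of foliations that are neither taut nor hyperbolic. The proof uses hyperbolicity both to produce the cone $\C$ and to obtain the bound \eqref{schwarz}.
\end{remark}

\section{Examples\label{secExamples}}

\begin{example}
Carri\`ere's flow on the mapping torus of a hyperbolic automorphism of $\mathbb T^2$ is transversely modeled on the upper half-plane, and its K\"ahler form is exact. Here $\fv=\fs=\mathbb R$, and $\F^\circ$ is the fibration over the circle. Corollary \ref{exact} gives $h_B^{0,0}=h_B^{0,1}=1$ and $h_B^{1,0}=h_B^{1,1}=0$. This agrees with the direct computation in \cite[Example 9.1]{JR}.
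\end{example}

\begin{example}
Let $k\ge2$, and let $q=\sqrt2\,x_0^2-x_1^2-\dots-x_k^2$ on $V=\mathbb R^{k+1}$, with future cone $\C$. Let $\Gamma_0$ be a torsion-free subgroup of finite index in the group of points of $\mathrm{SO}_0(q)$ over $\mathbb Z[\sqrt2]$. It is the fundamental group of a closed hyperbolic $k$-manifold $\Sigma$.

The two real embeddings of $\mathbb Q(\sqrt2)$ make $\Lambda=\mathbb Z[\sqrt2]^{k+1}$ a lattice in $V\times V$, with dense projection to the first factor. With $\varepsilon=3+2\sqrt2$, put
\[
M=\big((V+i\C)\times V\big)\big/\big(\Lambda\rtimes(\Gamma_0\times\varepsilon^{\mathbb Z})\big).
\]
This is a torus bundle over $\Sigma\times S^1$. The second factor $V$ defines a foliation $\F$, transversely modeled on the tube domain $V+i\C$. Its Bergman form is a multiple of $dd^c\log q(\operatorname{Im}u)$. This form is exact in basic cohomology, because $d^c\log q(\operatorname{Im}u)$ is invariant.

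Here $n=k+1$, $m=0$ and $\fg=\fv=V$, and $\F^\circ$ is the torus fibration. Hence
\[
H_B^{0,s}(\F)\cong H_B^s(\F)\cong H^s(\Sigma\times S^1),\qquad H_B^{r,s}(\F)=0\quad(r>0).
\]
Every translate $0\le a\le n-m$ allowed by Theorem \ref{main} therefore occurs. If $\Sigma$ is a surface of genus $g$, the nonzero basic Betti numbers are $1,\ 2g+1,\ 2g+1,\ 1$. So the odd basic Betti numbers can be odd even though the Hodge decomposition holds. Taking products with compact Riemann surfaces of genus at least $2$ gives nontaut examples for every value of $m$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Al} J. A. \'Alvarez L\'opez, \emph{The basic component of the mean curvature of Riemannian foliations}, Ann. Global Anal. Geom. 10 (1992), 179--194.

\bibitem{Al2} J. A. \'Alvarez L\'opez, \emph{On the first secondary invariant of Molino's central sheaf}, Ann. Polon. Math. 64 (1996), 253--265.

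\bibitem{CT} B. Claudon and F. Touzet, \emph{Structure of K\"ahler foliations with negative transverse Ricci curvature}, arXiv:2301.06473.

\bibitem{Dom} D. Dom\'{\i}nguez, \emph{Finiteness and tenseness theorems for Riemannian foliations}, Amer. J. Math. 120 (1998), 1237--1276.

\bibitem{DN} J. Dorfmeister and K. Nakajima, \emph{The fundamental conjecture for homogeneous K\"ahler manifolds}, Acta Math. 161 (1988), 23--70.

\bibitem{EK} A. El Kacimi-Alaoui, \emph{Op\'erateurs transversalement elliptiques sur un feuilletage riemannien et applications}, Compositio Math. 73 (1990), 57--106.

\bibitem{Fr} S. Frankel, \emph{Complex geometry of convex domains that cover varieties}, Acta Math. 163 (1989), 109--149.

\bibitem{Gr} M. Gromov, \emph{K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. 33 (1991), 263--292.

\bibitem{Ju} S. D. Jung, \emph{Twisted basic Dolbeault cohomology on transverse K\"ahler foliations}, arXiv:2101.09638.

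\bibitem{JR} S. D. Jung and K. Richardson, \emph{The mean curvature of transverse K\"ahler foliations}, arXiv:1808.10289.

\bibitem{Ko} J.-L. Koszul, \emph{D\'eformations de connexions localement plates}, Ann. Inst. Fourier 18 (1968), 103--114.

\bibitem{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem{Mo} P. Molino, \emph{Riemannian foliations}, Progress in Mathematics 73, Birkh\"auser, 1988.

\bibitem{No} H. Nozawa, \emph{Rigidity of the \'Alvarez class}, arXiv:0909.1125.

\bibitem{RZ} S. Rao and R. Zhang, \emph{On extension of closed complex (basic) differential forms: (basic) Hodge numbers and (transversely) $p$-K\"ahler structures}, arXiv:2204.06870.

\bibitem{To} F. Touzet, \emph{Structure des feuilletages k\"ahleriens en courbure semi-n\'egative}, arXiv:0908.4263.

\bibitem{Ve} J. Vey, \emph{Sur les automorphismes affines des ouverts convexes saillants}, Ann. Scuola Norm. Sup. Pisa 24 (1970), 641--665.

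\bibitem{Vi} E. B. Vinberg, \emph{The theory of convex homogeneous cones}, Trans. Moscow Math. Soc. 12 (1963), 340--403.

\end{thebibliography}

\end{document}
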